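\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\nopagebreak\hfill$\Box$\par\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\large\bf Gaussian fluctuations of non-Hermitian matrix traces:\\
from one covariance bound to quantitative and almost sure CLTs}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.}
Nourdin and Peccati proved that the traces of the powers of an $N\times N$ matrix with real i.i.d.\ entries have jointly Gaussian fluctuations, with an error $O(N^{-1/4})$ on thrice differentiable test functions. We give a short, self-contained proof, which yields the optimal error $O(N^{-1/2})$. Its only combinatorial ingredient is a covariance bound for closed walks that visit some vertex twice. This bound shows that such walks hardly contribute to the fluctuations of a trace. The same bound shows that the remaining walks contribute a Gaussian, because two of them glued at a vertex form a walk that visits this vertex twice. The almost sure central limit theorem follows in a few more lines.

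\medskip
\noindent{\bf Key words:} Almost sure central limit theorems; Closed walks; Non-Hermitian random matrices; Rates of convergence; Stein's method.

\medskip
\noindent{\bf Mathematics Subject Classification:} 60B20; 60F05; 60F15.}

\tableofcontents

\section{Introduction}

\subsection{Overview and main results}

This paper contains an elementary proof of the main result of Nourdin and Peccati \cite[Theorem 1.1]{NP}, a central limit theorem (CLT) with an error bound for traces of non-Hermitian random matrices. Apart from standard inequalities, the proof uses only Taylor's formula, Gaussian integration by parts and L\'evy's continuity theorem.

Let $X$ be a real random variable with $E[X]=0$ and $E[X^2]=1$. Its law may be discrete. Given independent copies $X_{ij}$, $i,j\geq1$, of $X$, put
\[
X_N=\Big(\frac{X_{ij}}{\sqrt N}\Big)_{1\leq i,j\leq N},\qquad
W_N(k)=\Tr(X_N^k)-E[\Tr(X_N^k)],
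\]
and let $\sigma_N(k)$ be the standard deviation of $\Tr(X_N^k)$. We read $0/0$ as $0$. Let $Z_1,Z_2,\ldots$ be independent centered Gaussian variables with $E[Z_k^2]=k$, independent of the $X_{ij}$.

\begin{theorem}\label{Main}
Let $1\leq k_1<\dots<k_m$ be integers, put $K=\max(k_m,2)$, and assume that $\mu=E[X^{2K}]$ is finite.
\begin{itemize}
\item[\rm(i)] As $N\to\infty$, the vector $(W_N(k_1),\ldots,W_N(k_m))$ converges in law to $(Z_{k_1},\ldots,Z_{k_m})$.
\item[\rm(ii)] Let $\varphi:\R^m\to\R$ be thrice differentiable, with partial derivatives of orders one, two and three bounded by $B$. Then, for every $N\geq1$,
\begin{equation}\label{bound}
\left|E\,\varphi\Big(\frac{W_N(k_1)}{\sigma_N(k_1)},\ldots,\frac{W_N(k_m)}{\sigma_N(k_m)}\Big)
-E\,\varphi\Big(\frac{Z_{k_1}}{\sqrt{k_1}},\ldots,\frac{Z_{k_m}}{\sqrt{k_m}}\Big)\right|
\leq\frac{C_K\,B\,\mu}{\sqrt N},
\end{equation}
where $C_K$ depends only on $K$.
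\end{itemize}
\end{theorem}

\begin{remark}\label{rk}{\rm
\begin{enumerate}
\item The rate in \cite{NP} is $N^{-1/4}$. The exponent $1/2$ in (\ref{bound}) cannot be improved in general; see Section \ref{SS:examples}.
\item The constant in \cite{NP} is written $C(\beta,B,m,k_1,\ldots,k_m)$, with $\beta=E|X|^3$. That statement has to be read for a fixed law of $X$. Indeed, its proof also uses $E[X^{2k_m}]$, and we show in Section \ref{SS:examples} that no bound tending to zero holds uniformly over all laws with a given $\beta$. This is why a higher moment appears in (\ref{bound}). For $N\geq\mu^4$, the right-hand side of (\ref{bound}) is at most $C_KBN^{-1/4}$, whatever the law of $X$.
\item The theorem includes the extension to finitely many moments indicated in \cite[Remark 1.2]{NP}. The proof also applies verbatim to independent entries with mean zero, unit variance and different laws, on setting $\mu=\sup_{i,j}E[X_{ij}^{2K}]$.
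\end{enumerate}}
\end{remark}

\subsection{Discussion}

We describe the earlier proofs, and indicate which of their ideas are used below.

\medskip
{\bf 1.} Nourdin and Peccati \cite{NP} extract from each trace a homogeneous sum, and estimate the contractions of its kernel. They then apply the fourth moment theorems of \cite{NuP,PT} and the universality theorem of \cite{NPR}, which rests on Malliavin calculus, Stein's method and the invariance principle of \cite{MOO}. The rest of the trace is handled by a separate case analysis of partitioned chains. For entries equal to $\pm1$, Krokowski, Reichenbachs and Th\"ale \cite{KRT} replace universality by discrete Malliavin calculus. None of these results is needed here.

\medskip
{\bf 2.} The simplest earlier proof of Part (i) that we know is due to Bordenave, Chafa\"i and Garc\'ia-Zelada \cite[Lemmas 3.4 and 3.5]{BCG}, who were inspired by Janson and Nowicki \cite{JN}. They split a trace according to whether the indices are distinct. They compute the limits of all joint moments of the first part, and show separately that the second part converges to a constant. We borrow from them this splitting, and the idea of counting vertices through their outgoing edges. Their argument does not give Part (ii). What we add is the observation that a variance bound for the second part already controls the first one. The computation of joint moments then disappears, and (i) and (ii) are obtained together.

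\medskip
{\bf 3.} Our analytic steps are classical: a leave-one-out argument in the manner of Stein \cite{Stein}, followed by Gaussian interpolation (see R\"ollin \cite{Rollin} for this combination). The sums $S_k$ below are degenerate $U$-statistics of the rows of $X_N$. Hence the rate $N^{-1/2}$ for these sums could also be reached by inserting a fourth moment computation into the quantitative de Jong theorem of D\"obler and Peccati \cite{DP}. Gluing replaces both that theorem and that computation. It has an analogue for Haar distributed matrices, where the quadratic term in Stein's method is again expressed through traces; see D\"obler and Stolz \cite{DS}. Joyner and Smilansky \cite{JS} have combined Stein's method with the counting of closed walks for Hermitian tournament matrices.

\medskip
{\bf 4.} Deeper methods give CLTs for $\Tr f(X_N)$ beyond polynomials. See Rider and Silverstein \cite{RS} (complex entries) and O'Rourke and Renfrew \cite{OR} (real entries) for analytic $f$, and Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES} for $f$ in a Sobolev class. Chatterjee \cite{Ch} obtains total variation bounds when the entries are smooth functions of Gaussian variables. We do not recover these results.

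\subsection{Proof of Theorem \ref{Main}: the strategy}

The trace of $X_N^k$ is a sum over closed walks of length $k$. Call a walk {\sl simple} if its vertices are distinct. Let $\xi_k(v)$ be the contribution of the simple walks starting at $v$, and let $S_k=\sum_v\xi_k(v)$. Lemma \ref{tool} states that {\sl any} set of non-simple walks contributes a variance $O(1/N)$. We use it twice.

\medskip
\noindent{\bf I.} Deleting one vertex at a time shows that $(S_1,\ldots,S_K)$ is nearly Gaussian, provided the $\xi_k(v)$ are small and the sums $\sum_v\xi_k(v)\xi_l(v)$ are nearly constant. These are sums over non-simple walks of length $k+l$, and the lemma gives both properties.

\medskip
\noindent{\bf II.} The remainder $W_N(k)-S_k$ is a centered sum over the non-simple walks of length $k$, so it is negligible by the lemma.

\subsection{An application to almost sure central limit theorems}

The same estimates give the almost sure CLT of \cite[Section 1.4]{NP}.

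\begin{theorem}\label{ASCLT}
Under the assumptions of Theorem \ref{Main}, the following holds with probability one: for all bounded continuous $\varphi:\R^m\to\R$,
\begin{equation}\label{as}
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac1n\,\varphi\big(W_n(k_1),\ldots,W_n(k_m)\big)
=E\,\varphi(Z_{k_1},\ldots,Z_{k_m}).
\end{equation}
\end{theorem}

Section \ref{S:tool} proves the covariance bound. Parts I and II are carried out in Sections \ref{S:simple} and \ref{S:rem}, and Theorem \ref{ASCLT} is proved in Section \ref{S:as}.

\section{Main tool: a covariance bound for non-simple walks}\label{S:tool}

We write $[N]=\{1,\ldots,N\}$ and $\|Y\|_2=E[Y^2]^{1/2}$.

\begin{defi}[Walks]{\rm
A (closed) {\sl walk} of length $n$ is a sequence $w=(i_1,\ldots,i_n)\in[N]^n$. It {\sl starts} at $i_1$ and {\sl visits} the vertices $i_1,\ldots,i_n$. Its $n$ steps use the directed {\sl edges} $(i_1,i_2),\ldots,(i_n,i_1)$, loops being allowed. Its {\sl weight} is
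\[
X_w=X_{i_1i_2}X_{i_2i_3}\cdots X_{i_ni_1}.
\]
The walk is {\sl simple} if $i_1,\ldots,i_n$ are distinct. The {\sl rotations} of $w$ are its cyclic shifts; they all have the same weight.}
\end{defi}

With this notation, $\Tr(X_N^k)=N^{-k/2}\sum_{w\in[N]^k}X_w$.

\begin{lemma}\label{tool}
Let $\mathcal A$ be a set of non-simple walks of length $n$ such that $\|X_w\|_2\leq M$ for all $w\in\mathcal A$. Then
\[
N^{-n}\sum_{w,w'\in\mathcal A}|\Cov(X_w,X_{w'})|\leq\frac{n^{2n}M^2}{N}.
\]
\end{lemma}

\noindent{\it Proof}.
Suppose that $\Cov(X_w,X_{w'})\neq0$. Then $w$ and $w'$ have a common vertex, since otherwise their weights are independent. Moreover, no edge is used exactly once during their $2n$ steps, since otherwise $E[X_wX_{w'}]$ and $E[X_w]E[X_{w'}]$ both vanish. So the two walks together use at most $n$ distinct edges.

We claim that together they visit at most $n-1$ vertices. Each visited vertex is the origin of at least one of these edges. If there were $n$ or more vertices, each would be the origin of exactly one. From their common vertex onwards, the two walks would then follow the same route, and so would visit the same vertices. Thus $w$ alone would visit $n$ vertices, which is impossible because $w$ is not simple.

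The pair $(w,w')$ can therefore be specified by listing $n-1$ vertices, and assigning an item of the list to each of the $2n$ positions. This leaves at most $N^{n-1}n^{2n}$ non-zero terms, and each is at most $M^2$.\fin

\section{Gaussian fluctuations of the simple walks}\label{S:simple}

From now on, $k,l\in[K]$, the letter $C$ denotes constants depending only on $K$, and
\[
\eps=\mu N^{-1/2}.
\]
Since $\mu\geq1$, we have $1/N\leq\min(\eps,\eps^2)$. For $v\in[N]$, set
\[
\xi_k(v)=N^{-k/2}\sum_{\substack{w\in[N]^k\ \text{simple}\\ w\ \text{starts at}\ v}}X_w,
\qquad S_k=\sum_{v=1}^N\xi_k(v),
\]
and write $S=(S_1,\ldots,S_K)$ and $Z=(Z_1,\ldots,Z_K)$.

The edges of a simple walk are distinct, and they determine the walk up to rotation. Hence, for simple walks $w$ and $w'$, we have $E[X_w]=0$ and
\begin{equation}\label{orth}
E[X_wX_{w'}]={\bf 1}_{\{w'\text{ is a rotation of }w\}}.
\end{equation}
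If $p_k$ is the proportion of simple walks in $[N]^k$, then (\ref{orth}) and a union bound give
\begin{equation}\label{second}
E[\xi_k(v)\xi_l(v)]=\delta_{kl}\,\frac{p_k}N,\qquad E[S_k^2]=kp_k,\qquad 0\leq1-p_k\leq\frac{k^2}N.
\end{equation}

\begin{prop}\label{simple}
If $\varphi:\R^K\to\R$ is thrice differentiable, with partial derivatives of orders one, two and three bounded by $B$, then $|E\varphi(S)-E\varphi(Z)|\leq CB\eps$.
\end{prop}

\noindent{\it Proof}. {\it Step 1: gluing two walks}. We show that
\begin{equation}\label{glue}
E\Big|\sum_v\xi_k(v)\xi_l(v)-\delta_{kl}\Big|\leq C\eps
\qquad\text{and}\qquad
\sum_vE|\xi_k(v)|^3\leq C\eps.
\end{equation}
Let $u=(v,i_2,\ldots,i_k)$ and $u'=(v,j_2,\ldots,j_l)$ be simple. Then $X_uX_{u'}=X_w$, where
\[
w=(v,i_2,\ldots,i_k,v,j_2,\ldots,j_l).
\]
This walk is not simple and, for fixed $k$ and $l$, it determines $v$, $u$ and $u'$. Since $u$ and $u'$ share at most $K$ edges, $E[X_w^2]\leq E[X^4]^K\leq\mu^2$ by Jensen's inequality. Applying Lemma \ref{tool} to the set of all such walks $w$, we obtain
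\begin{equation}\label{cov}
\sum_{v,v'}\big|\Cov\big(\xi_k(v)\xi_l(v),\,\xi_k(v')\xi_l(v')\big)\big|\leq C\eps^2.
\end{equation}
So $\sum_v\xi_k(v)\xi_l(v)$ has variance at most $C\eps^2$. Its mean is $\delta_{kl}p_k$, and the first bound in (\ref{glue}) follows from (\ref{second}). Keeping only the terms $v=v'$ of (\ref{cov}), with $l=k$, we also get
\[
\sum_vE[\xi_k(v)^4]=\sum_v\Var\big(\xi_k(v)^2\big)+\frac{p_k^2}N\leq C\eps^2.
\]
As $\sum_vE[\xi_k(v)^2]\leq1$, the Cauchy--Schwarz inequality gives the second bound.

\medskip
\noindent{\it Step 2: deleting a vertex}. Let $g:\R^K\to\R$ be twice differentiable, with partial derivatives of orders one and two bounded by $B$. We show that
\begin{equation}\label{ibp}
\big|E[S_k\,g(S)]-k\,E[\partial_kg(S)]\big|\leq CB\eps.
\end{equation}
A simple walk of length $l$ that visits $v$ does so at exactly one of its $l$ positions. By rotation, these walks contribute $l\,\xi_l(v)$ to $S_l$. The vector
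\[
S^{(v)}=\big(S_l-l\,\xi_l(v)\big)_{l\in[K]}
\]
therefore does not involve the $v$th row of $X_N$. On the other hand, each term of $\xi_k(v)$ has exactly one factor from that row. Integrating that row first gives $E[\xi_k(v)g(S^{(v)})]=0$. Hence, by Taylor's formula at the point $S$,
\begin{align*}
E[S_k\,g(S)]&=\sum_vE\big[\xi_k(v)\big(g(S)-g(S^{(v)})\big)\big]\\
&=\sum_{l}l\,E\Big[\partial_lg(S)\sum_v\xi_k(v)\xi_l(v)\Big]+\rho,
\end{align*}
where
\[
|\rho|\leq CB\sum_{v,l}E\big[|\xi_k(v)|\,\xi_l(v)^2\big]\leq CB\sum_{v,l}E|\xi_l(v)|^3.
\]
Now (\ref{ibp}) follows from (\ref{glue}).

\medskip
\noindent{\it Step 3: interpolating}. For $0\leq\theta\leq\pi/2$, put $U_\theta=S\cos\theta+Z\sin\theta$. Then
\[
\frac{d}{d\theta}E\varphi(U_\theta)
=\sum_k\Big(\cos\theta\;E[Z_k\,\partial_k\varphi(U_\theta)]-\sin\theta\;E[S_k\,\partial_k\varphi(U_\theta)]\Big).
\]
Gaussian integration by parts, conditionally on $S$, gives
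\[
E[Z_k\,\partial_k\varphi(U_\theta)]=k\sin\theta\;E[\partial_k^2\varphi(U_\theta)].
\]
The bound (\ref{ibp}), applied conditionally on $Z$ to $g(x)=\partial_k\varphi(x\cos\theta+Z\sin\theta)$, gives
\[
\big|E[S_k\,\partial_k\varphi(U_\theta)]-k\cos\theta\;E[\partial_k^2\varphi(U_\theta)]\big|\leq CB\eps.
\]
The main terms cancel, so $|\frac{d}{d\theta}E\varphi(U_\theta)|\leq CB\eps$. Since $U_0=S$ and $U_{\pi/2}=Z$, integration over $\theta$ ends the proof.\fin

\section{The remainder, and proof of Theorem \ref{Main}}\label{S:rem}

\subsection{Proof of Theorem \ref{Main}}

The difference $W_N(k)-S_k$ is the sum of $N^{-k/2}(X_w-E[X_w])$ over the non-simple walks of length $k$. For these walks, H\"older's inequality gives $E[X_w^2]\leq E[X^{2k}]\leq\mu\leq\mu^2$. By Lemma \ref{tool},
\begin{equation}\label{rem}
\|W_N(k)-S_k\|_2\leq C\eps.
\end{equation}

\noindent{\it Proof of Theorem \ref{Main}-(i)}. Apply Proposition \ref{simple} to $x\mapsto\cos\langle t,x\rangle$ and $x\mapsto\sin\langle t,x\rangle$, for $t\in\R^K$. By L\'evy's theorem, $S$ converges in law to $Z$. By (\ref{rem}), so does $(W_N(1),\ldots,W_N(K))$.\fin

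\noindent{\it Proof of Theorem \ref{Main}-(ii)}. Since $\sigma_N(k)=\|W_N(k)\|_2$, relations (\ref{rem}) and (\ref{second}) give $|\sigma_N(k)-\sqrt k|\leq C\eps$. Consequently,
\[
\Big\|\frac{W_N(k)}{\sigma_N(k)}-\frac{S_k}{\sqrt k}\Big\|_2
\leq\Big|1-\frac{\sigma_N(k)}{\sqrt k}\Big|+\frac{\|W_N(k)-S_k\|_2}{\sqrt k}\leq C\eps.
\]
Replacing each $W_N(k_j)/\sigma_N(k_j)$ by $S_{k_j}/\sqrt{k_j}$ thus changes the left-hand side of (\ref{bound}) by at most $CB\eps$. It remains to apply Proposition \ref{simple} to $x\mapsto\varphi(x_{k_1}/\sqrt{k_1},\ldots,x_{k_m}/\sqrt{k_m})$.\fin

\subsection{Two examples: the exponent and the constant}\label{SS:examples}

These examples justify Remark \ref{rk}, and play no role in the proofs. In both, $m=1$.

\medskip
\noindent{\bf 1.} Take $k_1=1$, $\varphi=\sin$, and $X$ bounded with $E[X^3]\neq0$. Near $t=0$ we have $\log E[e^{itX}]=-t^2/2-iE[X^3]t^3/6+O(t^4)$, so that
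\[
E[\sin W_N(1)]=-\frac{e^{-1/2}E[X^3]}{6\sqrt N}+O(N^{-1}).
\]
As $\sigma_N(1)=1$ and $E[\sin Z_1]=0$, the left-hand side of (\ref{bound}) has exact order $N^{-1/2}$.

\medskip
\noindent{\bf 2.} Take $k_1=2$ and $\varphi=\cos$. For $a>2$, let $X$ be symmetric with values in $\{0,\pm1,\pm a\}$, and
\[
P(|X|=1)=\frac{a-2}{a-1},\qquad P(|X|=a)=\frac1{a^2(a-1)}.
\]
Then $E[X^2]=1$, $\beta=E|X|^3=2$ and $E[X^4]=a+2$. The summands in
\[
\Tr(X_N^2)=\frac1N\sum_iX_{ii}^2+\frac2N\sum_{i<j}X_{ij}X_{ji}
\]
are independent, so $\sigma_N(2)^2\geq(a+1)/N$, whereas $E|W_N(2)|\leq2N$. Fix $N$ and let $a\to\infty$. Then $W_N(2)/\sigma_N(2)\to0$ in $L^1$, and the left-hand side of (\ref{bound}) tends to $1-e^{-1/2}$. A bound that depends on the law of $X$ only through $\beta$ therefore cannot tend to zero with $N$.

\section{Almost sure central limit theorems}\label{S:as}

We follow the argument of Lacey and Philipp \cite{LP} for partial sums, deleting the first $n$ vertices instead of the first $n$ summands.

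\medskip
\noindent{\it Proof of Theorem \ref{ASCLT}}. Weak convergence on $\R^m$ can be tested on a countable family of Lipschitz functions with values in $[0,1]$, and $\sum_{n\leq N}1/n\sim\log N$. It is thus enough to prove that (\ref{as}) holds almost surely for each such function $\varphi$. Put
\[
Y_n=\varphi\big(W_n(k_1),\ldots,W_n(k_m)\big),\qquad T_N=\sum_{n=1}^N\frac{Y_n}n,
\]
and let $c$ denote constants depending only on $K$, $\mu$ and $\varphi$.

\medskip
\noindent{\it Step 1: bounding covariances}. Let $n\leq N$, and let $S_k'$ be the part of $S_k$ that comes from walks avoiding $[n]$. At most $knN^{k-1}$ walks of length $k$ visit $[n]$, so (\ref{orth}) gives $\|S_k-S_k'\|_2^2\leq k^2n/N$. The variable $Y'=\varphi(S'_{k_1},\ldots,S'_{k_m})$ is independent of $Y_n$. Together with (\ref{rem}), this yields
\[
|\Cov(Y_n,Y_N)|=|\Cov(Y_n,Y_N-Y')|\leq\|Y_N-Y'\|_2\leq c\sqrt{n/N}.
\]

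\noindent{\it Step 2: passing to a subsequence}. By Step 1, for $N\geq2$,
\[
\Var(T_N)\leq c\sum_{q=1}^Nq^{-3/2}\sum_{n=1}^qn^{-1/2}\leq c\log N.
\]
Along $N_j=2^{j^2}$, the variances of $T_N/\log N$ are summable, so $(T_N-E[T_N])/\log N\to0$ almost surely along this sequence. Also, $E[T_N]/\log N\to E\varphi(Z_{k_1},\ldots,Z_{k_m})$ by Theorem \ref{Main}-(i). This proves (\ref{as}) along $(N_j)$. The full limit follows because $T_N$ is nondecreasing and $\log N_{j+1}/\log N_j\to1$.\fin

\end{document}
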